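# Exact and uniformly accurate path lengths for the entropic lattice Boltzmann model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropic lattice Boltzmann model requires the root of a transcendental equation at every node and time step. We solve this equation exactly, for every lattice and positive state, as one real integral of elementary functions. The root always lies between $e/(e-1)$ and $e$, and both bounds are sharp. We then construct closed-form path lengths from nested quadratics. They preserve positivity and the $H$ theorem, and their error is bounded independently of the state and the lattice. Three quadratics give a relative error below $2\times10^{-3}$, and five give one below $3.1\times10^{-17}$. Near equilibrium the three-quadratic formula is accurate to order 16, against order two for the essentially entropic model. A logarithm-free version reaches order four with two quadratics, and any prescribed order and uniform accuracy with more. We also obtain a discrete $H$ theorem for collisions of ES–BGK type at all Prandtl numbers ${\rm Pr}\ge1/2$.

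---

The entropic lattice Boltzmann model (ELBM) achieves nonlinear stability by limiting over-relaxation so that a discrete $H$ function cannot grow [1–3]. The limit is the path length $\alpha$ to a mirror state with the same entropy as the pre-collisional state. This length is usually found by a numerical search, for which a cubically convergent algorithm with the correct sign of dissipation is available [4]. The derivatives of $H$ are singular on the boundary of the polytope of positivity, however, and the mirror state need not exist [5]. A local convergence rate therefore does not bound the work needed at a strongly under-resolved node.

Several explicit substitutes have been proposed; see Refs. [3,6] for surveys. Truncated expansions about equilibrium [7] do not control the sign of the entropy change. Zhao and Yong [8] gave a secant formula that preserves positivity and the $H$ theorem, together with a convergent refinement, but their path length never exceeds 2. Atif *et al.* [9] replaced the entropy equality by an inequality and solved it through bounds on the logarithm. In the detailed version of this essentially entropic model, Atif, Kolluru and Ansumali [10] obtain $\alpha_{\rm Lower}$ from one quadratic and $\alpha_{\rm Higher}$ from three. Their evidence for agreement with the true root consists of a near-equilibrium limit and simulations. To our knowledge, there is no earlier exact expression for the root on a general lattice, and no explicit approximation with a proven small error over all states.

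This paper supplies both. Section I fixes the notation and Sec. II determines the range of the path length. Section III gives the exact solution. Section IV constructs the closed-form solutions, using the inequality viewpoint of Refs. [9,10], and Sec. V compares them with earlier formulas. Sections VI and VII treat the ES–BGK model and the subgrid viscosity. All results are analytical and refer to exact arithmetic.

## I. The entropic collision

Consider $N$ populations $f_i>0$ with weights $w_i>0$, and write $\langle\phi,\chi\rangle=\sum_i\phi_i\chi_i$. The entropy function is

$$H[f]=\langle f,\log(f/w)-1\rangle .$$

Let $g=f^{\rm eq}$ minimize $H$ at fixed collisional invariants, which include the mass. Then $\log(g/w)$ is a linear combination of these invariants. The collision is

$$f^*=f+\alpha\beta(g-f),\qquad \beta=\frac{\Delta t}{2\tau+\Delta t}\in(0,1).$$

We assume $f\ne g$, since otherwise $\alpha$ is irrelevant.

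Call $\alpha\ge0$ *admissible* if the state $f+\alpha(g-f)$ is nonnegative and its $H$ does not exceed $H[f]$. The state $f^*$ is a convex combination of this state and $f$. Every admissible $\alpha$ therefore gives

$$f_i^*\ge(1-\beta)f_i>0,\qquad H[f^*]\le H[f].\tag{1}$$

Free flight conserves the total $H$ on a periodic lattice, so Eq. (1) yields the discrete $H$ theorem.

We denote the largest admissible value by $\alpha_E$. It is the ELBM path length whenever the mirror state exists. Otherwise it is the path length to the boundary of the polytope of positivity.

The analysis uses the function

$$\psi(z)=(1+z)\log(1+z)-z=\frac{z^2}{2}k(z),\qquad k(z)=\int_0^1\frac{2(1-t)}{1+tz}\,dt,\tag{2}$$

for $z\ge-1$. The kernel $k$ is positive and strictly decreasing, with $k(0)=1$. Also $\psi(-1)=\psi(e-1)=1$.

## II. Range of the entropic involution

We measure the path from the equilibrium and set

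$$s=\alpha-1,\qquad y_i=\frac{f_i}{g_i}-1>-1,\qquad Y=\max_iy_i,\qquad \delta=\max_i|y_i|.$$

Mass conservation forces the $y_i$ to take both signs. The state at path length $\alpha$ is $g(1-sy)$, which for $s\ge 0$ is nonnegative exactly when $s\le1/Y$. The conservation laws give

$$\Phi(s)\equiv H[g(1-sy)]-H[g]=\langle g,\psi(-sy)\rangle,\qquad E\equiv H[f]-H[g]=\langle g,\psi(y)\rangle .$$

The function $\Phi$ is convex, vanishes at 0, and is strictly increasing on $[0,1/Y]$. Thus

$$\alpha_E=1+r,\qquad r=\max\{s\in[0,1/Y]:\Phi(s)\le E\}.\tag{3}$$

Fix $s>0$. The ratio $\psi(-sy)/\psi(y)=s^2k(-sy)/k(y)$ is strictly increasing in $y\in[-1,1/s]$. Its end values are $\psi(s)$ and $1/\psi(1/s)$. Summing over the populations gives

$$\psi(s)\,E<\Phi(s)<\frac{E}{\psi(1/s)},\qquad 0<s\le1/Y.$$

The left inequality implies $r<e-1$. The right one implies $\Phi(s)<E$ whenever $s\le1/(e-1)$. Consequently,

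$$\begin{cases}\dfrac{e}{e-1}<\alpha_E<e, & Y<e-1,\\[2mm] \alpha_E=1+1/Y\ \text{ and no mirror state exists}, & Y\ge e-1.\end{cases}\tag{4}$$

In particular, the involution fails as soon as one population reaches $e$ times its equilibrium value.

Both constants are sharp already on the $D1Q3$ lattice. Take $f-g=(1-d)\,g_{-1}\,(-1,2,-1)$, which carries no mass or momentum. Let $d\to0^+$, and let the velocity tend to 1, so that $g_{-1}/g_0$ and $g_{-1}/g_1$ tend to zero. Then $\Phi(s)/g_{-1}\to\psi(s)$ and $E/g_{-1}\to1$, whence $r\to e-1$. The mirror images of these states have path length $1+1/r\to e/(e-1)$.

## III. Exact solution for the path length

The exact solution holds for an arbitrary collision direction $f_ix_i$ that conserves mass and initially lowers $H$:

$$\langle f,x\rangle=0,\qquad \sigma\equiv-\langle f,x\log(f/w)\rangle>0 .$$

Admissibility and $\alpha_E$ are defined as before, along $f(1+\alpha x)$. For the BGK direction, $x=g/f-1$ and $\sigma=\langle f,x\log(1+x)\rangle$.

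We recover the root from the phase of an analytic function along its cuts, an idea used for other transcendental equations by Burniston and Siewert [11]. The tool is the exponential representation of Aronszajn and Donoghue [12]. If $G$ is an analytic map of the open upper half-plane into itself, then

$$\log G(z)=C+\int_{\mathbb R}\left(\frac1{t-z}-\frac{t}{1+t^2}\right)\zeta(t)\,dt,\tag{5}$$

where $C$ is real and $\zeta(t)=\pi^{-1}\arg G(t+i0)\in[0,1]$ almost everywhere.

By Eq. (2),

$$F(\alpha)\equiv\frac{H[f(1+\alpha x)]-H[f]}{\alpha}=-\sigma+\sum_if_ix_i^2\int_0^1\frac{(1-t)\,\alpha}{1+t\alpha x_i}\,dt .$$

For complex $\alpha$ we have ${\rm Im}\,[\alpha/(1+t\alpha x_i)]={\rm Im}\,\alpha/|1+t\alpha x_i|^2$. Hence $F$ maps the upper half-plane into itself, and so does $G=-1/F$.

On the interval $(-1/x_{\max},-1/x_{\min})$ the function $F$ is real, analytic and strictly increasing. It is negative to the left of $\alpha_E$ and positive to the right. On this interval, therefore, $\zeta=0$ for $t<\alpha_E$ and $\zeta=1$ for $t>\alpha_E$. The second part is empty when no mirror state exists.

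Outside this interval put $t=-1/\xi$, with $x_{\min}<\xi<x_{\max}$ and $\xi\neq0$. Taking the boundary values of the logarithms in $F=-\sigma+\langle f,\psi(\alpha x)\rangle/\alpha$ gives $F(t+i0)=-U+iV$, where

$$U(\xi)=\sigma-\Big\langle f,(x-\xi)\log\Big|1-\frac x\xi\Big|\Big\rangle,\qquad V(\xi)=\pi\sum_{i:\;x_i/\xi>1}f_i\,|x_i-\xi|>0 .$$

There $\zeta=\pi^{-1}{\rm arccot}(U/V)$, with arccot valued in $(0,\pi)$.

Since $\zeta$ vanishes near the origin, Eq. (5) can be differentiated at $z=0$. The left side gives $-F'(0)/F(0)=\langle f,x^2\rangle/2\sigma$. The right side gives

$$\int_{\mathbb R}\frac{\zeta(t)}{t^2}\,dt=\frac1{\alpha_E}+x_{\min}+\int_{x_{\min}}^{x_{\max}}\zeta(-1/\xi)\,d\xi .$$

We obtain

$$\boxed{\;\frac1{\alpha_E}=\frac{\langle f,x^2\rangle}{2\sigma}-x_{\min}-\frac1\pi\int_{x_{\min}}^{x_{\max}}{\rm arccot}\,\frac{U(\xi)}{V(\xi)}\,d\xi\;}\tag{6}$$

The right side contains only pre-collisional data. It gives the root of the entropy equality when that root exists, and the positivity limit when it does not.

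## IV. Closed-form solutions with uniform accuracy

A quadrature of Eq. (6) need not err on the admissible side. We now return to the BGK direction and construct finite formulas that always do.

### A. Upper bound on the path length

Let $m_j=\langle g,y^j\rangle$ and $m=m_3/m_2$. By Eq. (2), $2\Phi(s)/(m_2s^2)$ is an average of $1/(1-sty_i)$, in which $ty_i$ has mean $m/3$. Jensen's inequality gives

$$\Phi(s)\ge\frac{m_2s^2}{2(1-ms/3)},\qquad 0\le s\le 1/Y.\tag{7}$$

Combining this with Eq. (4), we find

$$r\le h\equiv\min\left\{2,\ \frac1Y,\ \left[\frac m6+\sqrt{\frac{m^2}{36}+\frac{m_2}{2E}}\,\right]^{-1}\right\}.\tag{8}$$

### B. Nested quadratic solutions

Suppose that $0\le a\le r$ and $a<h$. Write $s=a+\vartheta(h-a)$ with $0\le\vartheta\le1$, and define

$$p_i=g_i(1-ay_i),\qquad \eta_i=\frac{(h-a)y_i}{1-ay_i}\in[-2,1].$$

The factorization $1-sy=(1-ay)(1-\vartheta\eta)$ gives the identity

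$$\Phi(s)=\Phi(a)+B\vartheta+\langle p,\psi(-\vartheta\eta)\rangle,\tag{9}$$

where

$$B=\big\langle g,\eta\,[ay-\psi(-ay)]\big\rangle=(h-a)\Phi'(a)\ge0.\tag{10}$$

By Eq. (2), the last term of Eq. (9) equals $\vartheta^2K(\vartheta)$, where $K(\vartheta)=\int d\mu(u)/(1-\vartheta u)$ for a positive measure $\mu$ on $u<1$. The end values of $K$ are

$$R_0=K(0)=\tfrac12\langle p,\eta^2\rangle,\qquad R_1=K(1)=\langle p,\psi(-\eta)\rangle .\tag{11}$$

The Cauchy–Schwarz inequality gives $KK''\ge2K'^2$. Thus $1/K$ is concave and lies above its chord, which means

$$\Phi(s)\le M(\vartheta)\equiv\Phi(a)+B\vartheta+\frac{R_0\vartheta^2}{1-b\vartheta},\qquad b=1-\frac{R_0}{R_1}<1.\tag{12}$$

The majorant $M$ is convex and increasing, and it equals $\Phi$ at both ends. It stays finite at the boundary of the polytope of positivity. One-sided rational models play a similar role in solvers for the secular equation [13].

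The equation $M(\vartheta)=E$ is a quadratic. With $Q=E-\Phi(a)$, the largest $s\in[a,h]$ for which $M\le E$ is

$$T(a)=a+(h-a)\min\left\{1,\ \frac{2Q}{B+bQ+\sqrt{(B-bQ)^2+4R_0Q}}\right\}.\tag{13}$$

We also set $T(h)=h$. The path lengths are

$$\alpha_n=1+s_n,\qquad s_0=0,\qquad s_n=T(s_{n-1}).\tag{14}$$

Counting Eq. (8), $\alpha_n$ uses $n+1$ quadratics. Thus $\alpha_2$ uses as many as $\alpha_{\rm Higher}$.

Equation (12) implies $a\le T(a)\le r$. Hence

$$1<\alpha_1\le\alpha_2\le\dots\le\alpha_E,$$

and every $\alpha_n$ satisfies Eq. (1). If no mirror state exists, then $h=r$ and $\alpha_1=\alpha_E$ exactly.

We measure the error relative to the over-relaxed part of the path:

$$\varepsilon_n=\frac{\alpha_E-\alpha_n}{\alpha_E-1}=1-\frac{s_n}{r}.$$

This also bounds the ordinary relative error of $\alpha_n$. Appendix B proves that, **for every lattice and every positive state**,

$$\boxed{\;\varepsilon_1<0.12,\qquad\varepsilon_2<2\times10^{-3},\qquad\varepsilon_3<1.1\times10^{-6},\qquad\varepsilon_4<3.1\times10^{-17}\;}\tag{15}$$

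and, in general,

$$\varepsilon_n\le\tfrac1{20}\,25^{-3^{n-2}},\qquad n\ge2 .\tag{16}$$

It also proves that near equilibrium

$$\varepsilon_n=O\big(\delta^{\,2\cdot3^n-2}\big),\tag{17}$$

with a constant that depends only on $n$. The successive orders are 4, 16, 52 and 160.

The truncation error of $\alpha_4$ is thus always below the double-precision unit roundoff $2^{-53}$. Any tolerance $\varepsilon$ is met after $O(\log\log(1/\varepsilon))$ stages, a number that can be fixed before the simulation starts.

### C. Logarithm-free solutions

The formulas of Refs. [9,10] avoid logarithms by using quadrature bounds, and the same device applies here. Appendix C constructs rational functions $k_q^-\le k\le k_q^+$ from $q$-point Gauss rules, $q\ge2$. They satisfy

$$k_q^+-k_q^-=O(z^{2q}),\qquad \lambda_q\equiv\max_{[-1,2]}\frac{k_q^+}{k_q^-}\le1+\frac4{(q+1)^2-2}.\tag{18}$$

The first pair is

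$$k_2^-=\frac{30+14z}{30+24z+3z^2},\qquad k_2^+=\frac{30+26z+2z^2}{30+36z+9z^2},\qquad \lambda_2=\frac98 .\tag{19}$$

If $Y\ge2$, Eq. (4) already gives $\alpha_E=1+1/Y$, and we return this value. Otherwise every argument of $\psi$ in Eqs. (8)–(14) lies in $[-1,2]$. Put $\psi^\pm=z^2k_q^\pm/2$. Use $\psi^-$ in $E$, and use $\psi^+$ in $\Phi(a)$, in $R_1$, and in the first expression for $B$. Replace $Q$ by $\max(Q,0)$.

The resulting path length $\alpha_{n,q}$ requires only arithmetic and $n+1$ square roots per node. Appendix C shows that it is admissible, and that its error obeys

$$\varepsilon_{n,q}\le2^{-n-2}+3(\lambda_q-1),\qquad \varepsilon_{n,q}=O\big(\delta^{\min(2q,\;2\cdot3^n-2)}\big).\tag{20}$$

The simplest member, $\alpha_{1,2}$, is accurate to fourth order and satisfies $\varepsilon_{1,2}<0.31$ for every state.

## V. Comparison with earlier formulas

### A. Near equilibrium

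Let $x=g/f-1$. Define $\Theta_\pm=\langle f,x^3\rangle_\pm/\langle f,x^2\rangle$, where the subscript restricts the sum to $\pm x_i>0$, and put $\Theta=\Theta_++\Theta_-$. Expanding $F(\alpha_E)=0$ gives

$$\alpha_E=2+\Theta/3+O(\delta^2).$$

Up to $O(\delta^2)$, the expansions in Ref. [10] are

$$\alpha_{\rm Lower}=2-\Theta_++3\Theta_-,\qquad \alpha_{\rm Higher}=2+(4\beta^2/3-1)\,\Theta .$$

Both deviate from $\alpha_E$ at first order, except for $\alpha_{\rm Higher}$ in the limit $\beta=1$.

In that limit, the quadratic defining $\alpha_{\rm Higher}$ replaces the term $-\alpha^2\langle f,x^3\rangle_+/6$ of $F$ by $-\alpha\,\alpha_{\rm Lower}\langle f,x^3\rangle_+/6$. Its other differences from $F$ near the root are $O(\delta^3)\langle f,x^2\rangle$. Since $F'=\langle f,x^2\rangle[1/2+O(\delta)]$,

$$\alpha_E-\alpha_{\rm Higher}=\tfrac23\Theta_+(\alpha_E-\alpha_{\rm Lower})+O(\delta^3)=\tfrac89\Theta_+(\Theta_+-2\Theta_-)+O(\delta^3).$$

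This error is of second order, because $\Theta_+>0>\Theta_-$.

The formula of Zhao and Yong [8] returns 2 whenever $\alpha_E\ge2$. Its error is then $\Theta/3+O(\delta^2)$, which is of first order.

### B. Far from equilibrium

On $D1Q3$ take $f=(d,1-2d,d)$, so that $g=(1/6,2/3,1/6)$, and let $d\to0^+$. Equation (4) gives $\alpha_E>1.58$.

Each solution of Ref. [10] is the positive root of a quadratic $-\mathsf a\alpha^2+\mathsf b\alpha-\mathsf c$ with $\mathsf a\le0$. It is therefore at most $\mathsf c/\mathsf b$. In both cases $\mathsf c$ stays bounded, since its summands are $O(f_i|x_i|)$.

For $\alpha_{\rm Lower}$, $\mathsf b=\langle f,x^2\rangle/2$. For $\alpha_{\rm Higher}$, writing $z=\alpha_{\rm Lower}\,x$,

$$\mathsf b=\frac{\langle f,x^2\rangle}2-\frac{2\beta^2}{15}\Big\langle f,x^2\Big(\frac{2z}{4+z}+\frac z{4+2z}+\frac{2z}{4+3z}\Big)\Big\rangle_+\ge\frac7{90}\langle f,x^2\rangle .$$

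Since $\langle f,x^2\rangle\sim1/(18d)$, both path lengths are $O(d)$. They tend to zero although over-relaxation remains admissible.

The formula of Ref. [8] does not collapse in this way. Its relative error nevertheless approaches $1-1/(e-1)>0.41$ along the extremal states of Sec. II. Table I collects these results.

| Path length | Uses logarithms | Order of error in $\delta$ | Worst relative error $\varepsilon$ |
|---|---|---|---|
| $\alpha_{\rm Lower}$ [10] | no | 1 | $>1$ ($\alpha\to0$) |
| $\alpha_{\rm Higher}$ [10] | no | 2 at $\beta=1$, otherwise 1 | $>1$ ($\alpha\to0$) |
| Zhao and Yong [8] | yes | 1 | $>0.41$ |
| $\alpha_{1,2}$ | no | 4 | $<0.31$ |
| $\alpha_{n,q}$ | no | $\min(2q,\,2\cdot3^n-2)$ | $\le2^{-n-2}+O(q^{-2})$ |
| $\alpha_2$ | yes | 16 | $<2\times10^{-3}$ |
| $\alpha_3$ | yes | 52 | $<1.1\times10^{-6}$ |
| $\alpha_4$ | yes | 160 | $<3.1\times10^{-17}$ |

*Table I. Deviation from $\alpha_E$. For the new formulas, the orders listed are the guaranteed ones.*

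## VI. Extension to the lattice ES–BGK model

The lattice ES–BGK collision [10,14] relaxes $f$ toward a quasi-equilibrium $\hat g>0$. This state minimizes $H$ at the conserved moments of $f$ and the pressure tensor

$$P(\hat g)=P(g)+\kappa\,[P(f)-P(g)],\qquad \kappa=\frac{1-1/{\rm Pr}}{1+\Delta t/(2\tau\,{\rm Pr})}.$$

The case $\kappa=0$ is BGK, so assume $\kappa\neq0$. Because $\log(\hat g/g)$ is a quadratic polynomial in the velocity,

$$\mathcal J\equiv\langle\hat g-g,\log(\hat g/g)\rangle=\kappa\,\langle f-g,\log(\hat g/g)\rangle,\qquad \mathcal J\ge0 .$$

Let $\hat\Phi$ and $\hat E$ be the sums $\langle g,\psi(-sy)\rangle$ and $\langle g,\psi(y)\rangle$ formed with $\hat g$ in place of $g$. Since $\langle\hat g-f,\log(\hat g/w)\rangle=\langle\hat g-f,\log(\hat g/g)\rangle$, we have the exact identity

$$H[f+\alpha(\hat g-f)]-H[f]=\hat\Phi(\alpha-1)-\hat E+\alpha\Big(1-\frac1\kappa\Big)\mathcal J.\tag{21}$$

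For ${\rm Pr}>1$ we have $0<\kappa<1$, and the last term is nonpositive. The construction of Sec. IV enforces $\hat\Phi\le\hat E$ for any positive reference state with the same mass as $f$. The path lengths computed from $\hat g$ therefore satisfy Eq. (1).

For ${\rm Pr}<1$ the last term is positive whenever the stress is nonzero. It cannot then be discarded, as is done in Ref. [10]. Equation (6) still gives the exact admissible range whenever $\sigma>0$. For $1/2\le{\rm Pr}<1$ there is also a modified collision that needs no such condition.

Let $f^G$ minimize $H$ at the conserved moments and the full pressure tensor of $f$, so that $H[f^G]\le H[f]$. For a state $\phi$ with equilibrium $g$, put $\mathcal M\phi=\phi+\alpha_n(\phi)(g-\phi)$. Define

$$f^*=[1-\beta(1-\kappa)]\,f+\beta(1+\kappa)\,\mathcal Mf-2\beta\kappa\,\mathcal Mf^G.\tag{22}$$

Here $-1\le\kappa<0$ and $\beta(1-\kappa)=\Delta t/(2\tau{\rm Pr}+\Delta t)<1$. The three coefficients are thus nonnegative and sum to one, and the first is positive. Each of the three states is nonnegative, has the conserved moments of $f$, and has $H\le H[f]$. Convexity gives $f^*>0$ and $H[f^*]\le H[f]$.

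Near equilibrium, $\mathcal M\phi-g=-(\phi-g)+O(\delta^2)$. The constrained minimizer depends smoothly on its constraints, so $\hat g-g=\kappa(f^G-g)+O(\delta^2)$. Equation (22) then becomes

$$f^*=f+2\beta(\hat g-f)+O(\delta^2).$$

It has the same linearization as the standard lattice ES–BGK collision, and hence the same transport coefficients.

## VII. Bounds on the subgrid viscosity

A path length $\alpha$ corresponds to the viscosity correction [10]

$$\nu_T=\frac{\theta\Delta t}{\beta}\Big(\frac1\alpha-\frac12\Big),$$

where $\theta$ is the scaled temperature. Equation (6) gives this quantity for the ELBM without expanding in the departure from equilibrium. By Eq. (4), every state that has a mirror state satisfies

$$|\nu_T|<\Big(\frac12-\frac1e\Big)\frac{\theta\Delta t}{\beta}.$$

The same sharp constant thus limits both added dissipation and backscatter. Replacing $\alpha_E$ by $\alpha_n$ increases $\nu_T$ by at most $\varepsilon_n\theta\Delta t/\beta$.

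## VIII. Conclusion

We have expressed the entropic path length exactly through Eq. (6) and found its sharp range. The formulas (14) approach it from the admissible side at a cubic rate that is uniform over lattices and states, including states whose mirror lies arbitrarily close to the boundary of positivity. Their logarithm-free versions raise the order of the essentially entropic model and remove its collapse far from equilibrium. We do not claim that the constants in Eq. (15) are optimal. Running times and rounding errors in flow simulations remain to be measured.

## Appendix A: Error of one stage

If $r=h$, the first stage is exact. We therefore assume $r<h$, in which case $\Phi(r)=E$ and $M=E$ at $s=T(a)$. Define

$$L(\vartheta)=-\log(1-\vartheta),\qquad \Lambda(\vartheta)=L-\vartheta-\frac{\vartheta^2}2=\vartheta^3\int_0^1\frac{t^2\,dt}{1-t\vartheta}=\int_0^{L}(1-e^{-u})^2du .$$

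The last form shows that $\Lambda/L$ is increasing. Comparison of power series gives $\Lambda\ge\vartheta^2L/3$.

A weighted harmonic mean does not exceed the arithmetic mean, so $R_0/(1-b\vartheta)\le(1-\vartheta)R_0+\vartheta R_1$. We also have

$$1-\vartheta+\frac{\vartheta}{1-u}-\frac1{1-\vartheta u}=\frac{\vartheta(1-\vartheta)u^2}{(1-u)(1-\vartheta u)} .$$

Using this with $u=t\eta_i$ in Eq. (2) yields

$$0\le M(\vartheta)-\Phi(s)\le\vartheta^3(1-\vartheta)\,\langle p,\eta^4J(\vartheta,\eta)\rangle,\tag{A1}$$

where

$$J(\vartheta,\eta)=\int_0^1\frac{t^2(1-t)\,dt}{(1-t\vartheta\eta)(1-t\eta)} .$$

### 1. The first stage

Here $a=0$, $p=g$ and $\eta=hy$. Put $v=s_1/h$ and $\ell=L(v)$. We claim that

$$v^3\eta^4J(v,\eta)\le\frac{\Lambda(v)}{\ell}\,\big[-\eta\log(1-v\eta)\big],\qquad-2\le\eta\le1.\tag{A2}$$

For $\eta>0$, the bound $1-t\le1-t\eta$ shows that the left side is at most $\eta\Lambda(v\eta)$. The claim follows because $\Lambda/L$ is increasing.

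For $-2\le\eta<0$,

$$\frac{\eta^2t^2(1-t)}{1+t|\eta|}\le4t(1-t)\,\frac{t}{1+2t}\le\frac13 .$$

The left side of Eq. (A2) is then at most $(v^2/3)\,|\eta|\log(1+v|\eta|)$. The claim follows from $\Lambda(v)\ge v^2\ell/3$.

By convexity of $\Phi$,

$$\frac{r-s_1}{h}\,\langle g,-\eta\log(1-v\eta)\rangle=(r-s_1)\Phi'(s_1)\le E-\Phi(s_1)=M(v)-\Phi(s_1).$$

Equations (A1) and (A2) now give

$$\frac{r-s_1}{h-s_1}\le\frac{\Lambda(v)}{\ell}.\tag{A3}$$

### 2. Later stages

Let $0<a<r$, and evaluate Eq. (A1) at the true root, $\vartheta=(r-a)/(h-a)$.

For $\eta\ge0$ we have $\eta^2J\le\Lambda(\vartheta)/\vartheta^3$. For $\eta<0$ we have $\eta^2J\le1/3\le\Lambda(\vartheta)/\vartheta^3$. Therefore

$$M(\vartheta)-E\le2R_0(1-\vartheta)\Lambda(\vartheta).$$

Next compare $2R_0$ with $B$ term by term. Writing $L_i=-\log(1-ay_i)$, the ratio of their $i$th terms is

$$\frac{h-a}{a}\,\frac{e^{L_i}-1}{L_i}\le\frac1{L(a/h)} .$$

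The inequality holds because $(e^u-1)/u$ is increasing and $L_i\le L(a/h)$. Thus $2R_0\le B/L(a/h)$.

Since $M'\ge B$, we also have $B\,[r-T(a)]/(h-a)\le M(\vartheta)-E$. Combining the three estimates gives

$$\frac{r-T(a)}{h-r}\le\frac{\Lambda(\vartheta)}{L(a/h)}.\tag{A4}$$

This holds trivially for $a=r$ as well.

## Appendix B: Derivation of the error bounds

### 1. Elementary estimates

The maximum of $(1-e^{-u})^2/u$ occurs where $e^u=1+2u$, and there it equals $4u/(1+2u)^2$. Since $e^{5/4}<7/2$, the maximizer exceeds $5/4$. With $\gamma=10/49$, it follows that

$$(1-e^{-u})^2\le2\gamma u,\qquad \Lambda(\vartheta)\le\min\Big\{L,\ \gamma L^2,\ \frac{\vartheta^3}{3(1-\vartheta)}\Big\}.\tag{B1}$$

The maximum of $u^j/(e^u-1)$ occurs where $u=j(1-e^{-u})$, and there it equals $u^{j-1}(j-u)$. The maximizer exceeds $1.58$ for $j=2$ and $4.96$ for $j=5$. Hence

$$\frac{u^2}{e^u-1}<\frac23,\qquad\frac{u^5}{e^u-1}<25.\tag{B2}$$

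### 2. Arbitrary states

Keep $v$ and $\ell$ from Appendix A, and define

$$\vartheta_n=\frac{r-s_n}{h-s_n},\qquad o_n=\frac{r-s_n}{h-r}=\frac{\vartheta_n}{1-\vartheta_n}.$$

For $n\ge1$ we have $s_n\ge s_1$, so Eqs. (A4) and (B1) give

$$o_{n+1}\le\frac{\Lambda(\vartheta_n)}\ell\le\frac{o_n^3}{3\ell}.\tag{B3}$$

Moreover, $h-r=(1-\vartheta_1)(h-s_1)$ and $r\ge s_1$. Therefore

$$\varepsilon_n\le\frac{(1-\vartheta_1)\,o_n}{e^\ell-1}.\tag{B4}$$

For the first stage, Eqs. (A3) and (B1) give

$$\frac{r-s_1}{s_1}\le\frac{(1-v)\Lambda(v)}{v\ell}\le\frac{v^2}{3\ell}\le\frac{20}{147},\qquad\text{so}\qquad\varepsilon_1\le\frac{20}{167}<0.12 .$$

They also give $\vartheta_1\le\gamma\ell$. For the second stage, then,

$$\varepsilon_2\le\frac{(1-\vartheta_1)\Lambda(\vartheta_1)}{\ell(e^\ell-1)}\le\frac{\gamma^3\ell^2}{3(e^\ell-1)}<\frac29\gamma^3<2\times10^{-3}.$$

To continue, we show that $L(\vartheta_1)\le2\ell/7$.

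* If $\ell\le49/20$, then $\vartheta_1\le\gamma\ell\le1/2$. Convexity of $L$ gives $L(\vartheta_1)\le(2\log2)\gamma\ell<2\ell/7$.
* If $\ell>49/20$, then $v>0.9$, and Eq. (A3) gives $1-\vartheta_1\ge(v+v^2/2)/\ell>1.3/\ell$. This exceeds $e^{-2\ell/7}$, because $\ell e^{-2\ell/7}\le7/(2e)<1.3$.

Equations (B1) and (B3) now yield

$$o_2\le\min\Big\{\frac27,\frac\ell{60}\Big\},\qquad o_3\le\frac{\ell^2}{3\cdot60^3},\qquad o_4\le\frac{\ell^5}{81\cdot60^9}.$$

With Eqs. (B2) and (B4), we obtain

$$\varepsilon_3<\frac2{9\cdot60^3}<1.1\times10^{-6},\qquad\varepsilon_4<\frac{25}{81\cdot60^9}<3.1\times10^{-17}.$$

This proves Eq. (15).

Finally, put $\omega_n=o_n/\sqrt{3\ell}$. Equation (B3) says that $\omega_{n+1}\le\omega_n^3$. Multiplying the two bounds on $o_2$ gives $\omega_2^2\le1/630$, so $\omega_2<1/25$. For $n\ge3$,

$$\varepsilon_n\le\frac{o_2^3}{3\ell(e^\ell-1)}\,\omega_2^{\,3^{n-2}-3}\le1.1\times10^{-6}\cdot25^{\,3-3^{n-2}} .$$

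Together with the bound on $\varepsilon_2$, this proves Eq. (16).

### 3. Near equilibrium

Let $\hat M(s)$ equal $\Phi(s)$ on $[0,a]$ and the majorant (12) on $[a,h]$. This function is convex and vanishes at 0. Therefore

$$\hat M(s)/s\ \text{ is nondecreasing}.\tag{B5}$$

In particular, $1-T(a)/r\le[\hat M(r)-E]/E$.

Suppose that $\delta\le1/4$. Then $1-ay_i\ge1/2$ and $\eta_i\le1/2$, so $J\le1/3$. Also $E\ge m_2/3$, since $k(y)\ge1/(1+y/3)$. Equation (A1) consequently gives

$$\varepsilon_{n+1}\le8\delta^2(r-s_n)^3(h-r),\qquad n\ge0.$$

Both sides of Eq. (7) equal $\tfrac12m_2s^2[1+ms/3+O(\delta^2)]$ on $[0,2]$, and the right side is at most $E$ at $s=h$. Hence $h/r\le\Phi(h)/E\le1+O(\delta^2)$.

It follows that $\varepsilon_{n+1}\le C\delta^4\varepsilon_n^3$ with an absolute constant $C$. Induction from $\varepsilon_0=1$ proves Eq. (17).

## Appendix C: Rational bounds on the kernel

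### 1. Construction

The kernel has the two representations

$$k(z)=\int_0^1\frac{2(1-t)}{1+tz}\,dt=2-(1+z)\int_0^1\frac{2t}{1+tz}\,dt .$$

Define $k_q^-$ by applying the $q$-point Gauss rule with weight $2(1-t)$ to the first integral. Define $k_q^+$ by applying the rule with weight $2t$ to the second. Both rules have positive weights and nodes in $(0,1)$, and are exact through degree $2q-1$.

The error estimate is the classical Christoffel-function argument. Let $z>-1$ with $z\ne0$. Let $S$ be any polynomial of degree at most $q$ with $S(-1/z)=1$. Then $(1-S^2)/(1+tz)$ is a polynomial that each rule integrates exactly. The quadrature error for $1/(1+tz)$ therefore equals the error for $S^2/(1+tz)$.

Choosing $S$ to vanish at the nodes shows that this error is nonnegative. For any $S$, the error is at most the weighted integral of $S^2/(1+tz)$. Both $(1-t)/(1+tz)$ and $t(1+z)/(1+tz)$ are at most 1. Minimizing $\int_0^1S^2dt$ by expansion in Legendre polynomials $P_j$ then gives

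$$0\le\pm(k_q^\pm-k)\le\frac2{\sum_{j=0}^q(2j+1)P_j(1+2/z)^2}.$$

The cases $z=-1$ and $z=0$ follow by continuity. The right side is $O(z^{2q})$.

For $-1\le z<0$, the sum is at least $(q+1)^2$ and $k\ge1$. For $0<z\le2$, the sum is at least $2(q+1)^2$ and $k\ge3/5$. Each relative error is thus at most $2/(q+1)^2$, which proves Eq. (18).

For $q=2$, direct multiplication gives

$$\frac{k_2^+}{k_2^-}=1+\frac{6z^4}{(30+14z)(30+36z+9z^2)}\le\frac98\qquad\text{on }[-1,2],$$

with equality at $z=-1$.

### 2. Effect on the path length

Write $\lambda=\lambda_q$ and $E^-=\langle g,\psi^-(y)\rangle$. Let $\tilde r$ be defined by Eq. (3) with $E^-$ in place of $E$. Since $E/\lambda\le E^-\le E$, convexity gives $r/\lambda\le\tilde r\le r$.

Equation (8) and Appendices A and B apply unchanged to the pair $(E^-,\tilde r)$. The only property of $E$ used there, beyond $r<2$, is the bound $E\ge m_2/3$ near equilibrium, which $E^-$ also satisfies. Let $T$ denote the exact stage for this pair, and let $\tilde T$ denote the rational stage.

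The majorant can be written as

$$M(\vartheta)=\big\langle g,(1-\vartheta\eta)\psi(-ay)+\vartheta\eta\,ay\big\rangle+\frac{\vartheta^2}{(1-\vartheta)/R_0+\vartheta/R_1}.$$

Here $1-\vartheta\eta_i\ge0$ and $\eta_iy_i\ge0$. Replacing $\psi$ by $\psi^+$ therefore produces a function $M^+$ with $M\le M^+\le\lambda M$. The modified $B$ remains positive for $a>0$, because $k_q^+\le2$. Thus Eq. (13) applies to $M^+$.

The bound $M\le M^+$ gives $a\le\tilde T(a)\le T(a)\le\tilde r$, which proves admissibility. If $\tilde T(a)<h$, then $M^+\ge E^-$ at $\tilde T(a)$, so $\hat M(\tilde T(a))\ge E^-/\lambda$. Equation (B5) then gives

$$\tilde T(a)\ge T(a)/\lambda.\tag{C1}$$

This is trivially true if $\tilde T(a)=h$.

Let $\tilde s_n$ be the rational stages. Equations (15) and (C1) give $\tilde s_1\ge0.88\,\tilde r/\lambda\ge0.88\,r/\lambda^2$. For $q=2$, this proves $\varepsilon_{1,2}<0.31$. For every $q\ge2$, it shows that $\tilde s_1\ge\tilde r/2$.

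If $a\ge\tilde r/2$, then

$$\vartheta=\frac{\tilde r-a}{h-a}\le\min\Big\{1,\frac a{h-a}\Big\}\le\frac{L(a/h)}{\log2}.$$

Equations (A4) and (B1) therefore give

$$\tilde r-T(a)\le\frac{(\tilde r-a)\,\vartheta^2}{3L(a/h)}\le\frac{\tilde r-a}2 .$$

When $\tilde r=h$, the left side vanishes and the bound is immediate.

Consequently, $\tilde\varepsilon_n=1-\tilde s_n/\tilde r$ satisfies

$$\tilde\varepsilon_1\le0.12+(\lambda-1),\qquad\tilde\varepsilon_{n+1}\le\tilde\varepsilon_n/2+(\lambda-1).$$

Summing this recursion and using $\varepsilon_{n,q}\le\tilde\varepsilon_n+\lambda-1$ proves the first part of Eq. (20).

Near equilibrium all kernel arguments are $O(\delta)$, so $\lambda$ may be replaced by $1+O(\delta^{2q})$. Appendix B.3 and Eq. (C1) then give $\tilde\varepsilon_{n+1}\le C\delta^4\tilde\varepsilon_n^3+O(\delta^{2q})$. This proves the second part.

## Appendix D: Evaluating the closed-form solution

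Choose $n$ from Eq. (15). At each node with $f\ne g$:

1. Compute $y$, $Y$, $m_2$ and $m_3$. If $Y\ge2$, return $\alpha=1+1/Y$.
2. Compute $E$, then $h$ from Eq. (8), and then $\Phi(h)$. If $\Phi(h)\le E$, return $\alpha=1+h$.
3. Set $a=0$. Repeat $n$ times: compute $\Phi(a)$, $B$, $R_0$ and $R_1$, and replace $a$ by $T(a)$.
4. Return $\alpha=1+a$.

By Eq. (9), $R_1=\Phi(h)-\Phi(a)-B$. With this identity, $\alpha_n$ costs at most $(n+1)N$ logarithms and $n+1$ square roots. The logarithm-free version evaluates $R_1$ from Eq. (11) instead. No subsequent positivity correction is needed.
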